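\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Modified Mullins--Sekerka flow with non-periodic data]{Dynamical stability for the modified Mullins--Sekerka flow with non-periodic data}
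\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the modified Mullins--Sekerka flow, in any dimension, near a periodic critical set of the sharp-interface Ohta--Kawasaki energy. The initial set is not required to be periodic. If the second variation is coercive on Bloch waves, then every deformation with small gradient in $C^{0,\alpha}$, bounded or not, evolves smoothly for all times and relaxes locally to periodic equilibria at explicit algebraic rates. The coercivity condition is also necessary for these estimates. On tori we obtain exponential convergence in a neighborhood whose size does not depend on the torus. For lamellae we find the whole range: they are stable under small bounded perturbations if and only if their period does not exceed the energetically optimal one.
\end{abstract}

\maketitle

\section{Introduction}

In the sharp-interface version of the diblock copolymer model of Ohta and Kawasaki~\cite{OK}, a subset $E$ of the torus $\T^N_L=\R^N/L\Z^N$ has energy
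\begin{equation}\label{energy}
\mathcal J(E)=P(E)+\gamma\int_{\T^N_L}|\nabla v_E|^2\,dx,\qquad -\Delta v_E=u_E-m,
\end{equation}
where $u_E=2\chi_E-1$ and $m=\fint u_E$. Throughout, $N\ge2$, $\gamma>0$ and $\T^N=\T^N_1$. The second variation of $\mathcal J$ and its relation to local minimality are studied in~\cite{CS,AFM}. Local minimizers that repeat one cell many times are constructed in~\cite{Cri}, and the global minimality of lamellae is investigated in~\cite{Reg}.

The associated gradient flow is the modified Mullins--Sekerka flow~\cite{NO,EN},
\begin{equation}\label{MS}
V=[\partial_\nu w]\ \text{ on }\partial E_t,\qquad \Delta w=0\ \text{ off }\partial E_t,\qquad w=H_{E_t}+4\gamma v_{E_t}\ \text{ on }\partial E_t.
\end{equation}
Here $V$ is the outer normal velocity, and $[\,\cdot\,]$ is the exterior trace minus the interior one. The flow preserves volume and satisfies $\frac{d}{dt}\mathcal J(E_t)=-\int|\nabla w|^2$.

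Acerbi, Fusco, Julin and Morini~\cite{AFJM} proved that strictly stable critical sets in $\T^2$ and $\T^3$ are exponentially stable for~\eqref{MS}, up to translations. De Gennaro and Kubin~\cite{DK} obtained this in every dimension and every $C^k$ norm, for data of the same volume that are close in $C^{3,\alpha}$. For $\gamma=0$ and $N=3$, the asymptotic regularity of weak solutions is treated in~\cite{FJM}.

In~\cite{AFJM,DK} the perturbation has the same periods as the critical set. Those theorems can be applied on a larger torus, but the spectral gap closes as $L\to\infty$, and they give no control of the admissible neighborhood. They therefore leave open whether a pattern made of many cells survives a perturbation that is small in each cell.

Our aim is to remove the periodicity of the data. As in~\cite{EN,DK}, the unknown $z=w-4\gamma v_{E_t}$ turns~\eqref{MS} into
\begin{equation}\label{flow}
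V=[\partial_\nu z]\ \text{ on }\partial E_t,\qquad \Delta z=4\gamma(u_{E_t}-m)\ \text{ off }\partial E_t,\qquad z=H_{E_t}\ \text{ on }\partial E_t.
\end{equation}
With $z$ bounded and $m$ fixed, this system makes sense in all of $\R^N$. For periodic data with $\fint u_{E_0}=m$ it is equivalent to~\eqref{MS}.

We fix a smooth critical set in $\T^N$, regard it as a periodic set $E\subset\R^N$, and put $m=\fint u_E$. A subgroup $\Lambda\subset\Z^N$ records the periods that the perturbation retains. We call $E$ \emph{$\Lambda$-stable} if it is strictly stable in $\T^N$ and its second variation on $\Lambda$-periodic Bloch waves of wave vector $\xi$ is at least $c|\xi|^2$ (Definition~\ref{def:stable}). For $\Lambda=\Z^N$ this is just strict stability. For $\Lambda=\{0\}$ we say that $E$ is \emph{uniformly stable}.

We write $\dist_{C^k(U')}(F,F')$ for the $C^k$ norm, on $U'\cap\partial F'$, of the height function of $\partial F$ over $\partial F'$. Solutions are required to be continuous in the uniform $C^{1,\beta}$ topology for $t\ge0$, and in the uniform $C^{3,\beta}$ topology for $t>0$, for some $\beta>0$.

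\begin{theorem}\label{thm:main}
Let $E$ be $\Lambda$-stable and $\alpha\in(0,1)$. There are $\delta,c>0$ and constants $C_k$ with the following property. Let $X:\R^N\to\R^N$ be $\Lambda$-periodic, with
\[
\eps:=\|\nabla X\|_{C^{0,\alpha}(\R^N)}\le\delta,\qquad K:=\|X\|_{C^{1,\alpha}(\R^N)}\in[0,+\infty].
\]
Then~\eqref{flow} has a unique global solution starting from $(\id+X)(E)$. It is smooth for $t>0$, and $E_t=(\id+X_t)(E)$ with $\|\nabla X_t\|_\infty\le C_0\eps$ and $\|X_t\|_\infty\le C_0K$. Moreover, the following hold for all $k\in\mathbb N$ and $t\ge1$.
\begin{itemize}
\item[(i)] For every cube $U'$ of side $4$ there is a stationary set $F$, periodic with respect to a lattice $(\id+A)\Z^N$ with $|A|\le C_0\eps$, such that
\[
\dist_{C^k(U')}(E_t,F)\le C_k\min\{\eps t^{-1/2},\,Kt^{-1}\}.
\]
\item[(ii)] For every such cube there is $\sigma\in\R^N$ such that $\dist_{C^k(U')}(E_t,E+\sigma)\le C_kKt^{-1/2}$.
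\item[(iii)] If $X$ is also $L\Z^N$-periodic, $L\in\mathbb N$, there is $\sigma_\infty\in\R^N$, independent of $t$, such that
\[
\dist_{C^k(\R^N)}(E_t,E+\sigma_\infty)\le C_kKe^{-ct/L^2}.
\]
\end{itemize}
The constants do not depend on $L$. Conversely, a smooth periodic critical set with these properties is $\Lambda$-stable.
\end{theorem}

The case $\Lambda=\Z^N$, $L=1$ of (iii) is the theorem of~\cite{DK} for $\gamma>0$, with $C^{1,\alpha}$ in place of $C^{3,\alpha}$. For $\Lambda=\{0\}$ there is no periodicity, decay or volume condition on the data, and the displacement may grow linearly. In that case the rates in (ii) and (iii) are optimal (Remark~\ref{rmk:sharp}).

For lamellae we decide when the hypothesis holds, and we also treat the borderline case in which it fails. Let
\begin{equation}\label{lamella}
E=\{x: x_1\in(0,a)+\Z\},\qquad s=a(1-a),\qquad \gamma_*=3/s^2,\qquad 0<a<1.
\end{equation}
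Rescaled to period $\ell$, this set has energy $2/\ell+\gamma s^2\ell^2/3$ per unit volume. Hence $\gamma\le\gamma_*$ exactly when the period $1$ does not exceed the optimal one.

\begin{theorem}\label{thm:lam}
Let $E$ be as in~\eqref{lamella}.
\begin{itemize}
\item[(a)] $E$ is uniformly stable if and only if $\gamma<\gamma_*$.
\item[(b)] Let $\gamma=\gamma_*$. There is $\delta>0$ such that, for every $X$ with $K=\|X\|_{C^{1,\alpha}(\R^N)}\le\delta$, the solution starting from $(\id+X)(E)$ is global, is smooth for $t>0$, and satisfies $\|X_t\|_{C^1}\le C_0K$. Statements \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} hold with $t^{-1/4}$ and $e^{-ct/L^4}$ in place of $t^{-1/2}$ and $e^{-ct/L^2}$.
\item[(c)] If $\gamma>\gamma_*$ and $L$ is large, then $E$ is unstable for~\eqref{MS} in $\T_L^N$, even up to translations.
\end{itemize}
\end{theorem}

That the linear zigzag instability sets in at the optimal period is known, see~\cite{Mur,RW}. We do not verify uniform stability for sets other than lamellae, nor do we treat other degenerate cases.

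Our approach owes much to the theory of diffusive stability for parabolic equations on a fixed domain. Bloch decompositions and phase modulations are used in~\cite{Sch,Uec,JNRZ,RWh}, and a normal form on the lattice of cells in~\cite{SW}. Purely $L^\infty$ estimates for one-dimensional patterns were introduced in~\cite{HRS,dR}, and extended to large modulations in~\cite{AdR}. Localized perturbations of Swift--Hohenberg rolls at the zigzag boundary are studied in~\cite{HCW}. These results do not cover moving interfaces.

The proof runs as follows. The energy of the perturbation may be infinite, so the Alexandrov-type inequality of~\cite{DK} is not available. We use instead that the elliptic problem in~\eqref{flow} is screened by the interface itself, so that the flow is almost local. In Section~\ref{sec:flow} we write the flow in a chart on which translations act linearly, and we show that $E$ belongs to a family of equilibria indexed by nearby lattices. In Section~\ref{sec:stab} we flatten this family. The nonlinear part of the time-one map is then bounded by the strain times the distance from the family, and a discrete Schauder estimate closes the iteration. At $\gamma=\gamma_*$ this bound is too weak. In Section~\ref{sec:lam} we improve it using a reflection symmetry and the local balance of forces.

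\section{Preliminaries}

Let $\Gamma=\partial E\ne\emptyset$, let $\nu$ be its outer normal, and let $\Gamma_\#=\Gamma/\Z^N$. Let $W\subset\R^N$ be the span of the values of $\nu$, so that $E$ is invariant under translations in $W^\perp$. Set $\cT_0=\{\sigma\cdot\nu:\sigma\in W\}$. For $l\in\Z^N$ we write $\tau_lf=f(\cdot+l)$ and $d_l=\tau_l-1$. We also put $\jp{n}=1+|n|$ and $U=(-2,2)^N$, and we fix $\eta\in C_c^\infty(U)$ with $\sum_l\tau_l\eta=1$.

\subsection{Stable sets}
For $\xi\in[-\pi,\pi]^N$, a \emph{$\xi$-wave} is a function with $\tau_l\varphi=e^{i\xi\cdot l}\varphi$ for all $l\in\Z^N$. For a $\xi$-wave on $\Gamma$ define
\begin{gather*}
\mathcal A\varphi=-\Delta_\Gamma\varphi-|B_E|^2\varphi+4\gamma\,\partial_\nu v_E\,\varphi,\qquad
\|\varphi\|_-^2=\sum_{0\ne\zeta\in\xi+2\pi\Z^N}\frac1{|\zeta|^{2}}\Big|\int_{\Gamma_\#}e^{-i\zeta\cdot x}\varphi\Big|^2,\\
Q_\xi(\varphi)=\int_{\Gamma_\#}\bar\varphi\,\mathcal A\varphi+8\gamma\|\varphi\|_-^2 ,
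\end{gather*}
where $B_E$ is the second fundamental form. When $\xi\in\frac{2\pi}L\Z^N$, this is the second variation of $\mathcal J$ in $\T^N_L$ per unit cell~\cite{CS,AFM}. The set $E$ is \emph{strictly stable} in $\T^N$ if $Q_0(\varphi)>0$ for every $\varphi\neq0$ that has zero mean and is $L^2$-orthogonal to $\cT_0$. Let $\Lambda^*$ be the group of those $\xi$, modulo $2\pi\Z^N$, with $\xi\cdot\Lambda\subset2\pi\Z$.

\begin{definition}\label{def:stable}
$E$ is \emph{$\Lambda$-stable} if it is strictly stable in $\T^N$ and there is $c>0$ such that $Q_\xi(\varphi)\ge c|\xi|^2\|\varphi\|^2_{L^2(\Gamma_\#)}$ for all $\xi\in\Lambda^*\setminus\{0\}$ and all $\xi$-waves $\varphi$.
\end{definition}

Let $-\mathcal D\varphi$ be the jump of the normal derivative of the bounded harmonic extension of $\varphi$. The linearization of~\eqref{flow} at $E$ is
\[
\cL=-\mathcal D\mathcal A-8\gamma .
\]
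Indeed, for $E$ itself $z=\mathrm{const}-4\gamma v_E$, so $[\nabla z]=0$ and $[\partial_{\nu\nu}z]=-8\gamma$. Under a normal variation $\varphi$, the variation of $z$ is harmonic with boundary value $\mathcal A\varphi$.

\begin{lemma}\label{lem:spec}
For $\xi\neq0$, the spectrum of $\cL$ on $\xi$-waves is real and discrete. Let $-\lambda(\xi)$ be its top, and let $\mu(\xi)=\inf Q_\xi(\varphi)/\|\varphi\|_{L^2}^2$. Then $\lambda(\xi)$ and $\mu(\xi)$ have the same sign. If they are positive, $\min\{\lambda(\xi),1\}$ and $\min\{\mu(\xi),1\}$ are comparable, uniformly in $\xi$.

On periodic functions of zero mean, $\cL$ is diagonalizable with real eigenvalues. The set $E$ is strictly stable if and only if the kernel is $\cT_0$ and the other eigenvalues are negative. In that case the same holds on all periodic functions, and $0$ is semisimple.
\end{lemma}

\begin{proof}
The operator $\mathcal D$ inverts the single layer potential, whose quadratic form is $\|\cdot\|_-^2$. For $\xi=0$ this holds on functions of zero mean. Thus $-\cL$ is the self-adjoint operator associated with $Q_\xi$ in the norm $\|\cdot\|_-$. That norm controls the $H^{-1/2}$ norm uniformly in $\xi$, so by interpolation
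\[
8\gamma\|\varphi\|_-^2\le Q_\xi(\varphi)+C\|\varphi\|_{L^2}^2,\qquad \|\varphi\|_{L^2}^2\le Q_\xi(\varphi)+C\|\varphi\|_-^2 .
\]
These inequalities give the comparison. The last assertion follows from $\int_{\Gamma_\#}\cL\varphi=-8\gamma\int_{\Gamma_\#}\varphi$.
\end{proof}

\subsection{Local operators and tame maps}
Fix $\beta\in(0,\alpha)$. Let $\cX^j$ be the closure of $C_b^\infty$ in $C_b^{j,\beta}$, for functions on $\Gamma$, on either phase, or on $\R^N$. The symbol $\|\cdot\|$ denotes the norm of $\cX^3(\Gamma)$, or of the target space of the map under consideration. The norm of the restriction to $U$ is $\|\cdot\|_U$, and $\|f\|_w=\|(1+|x|^2)^{-5/2}f\|$.

Let $\cP$ be a finite-dimensional, shift-invariant space of smooth functions on $\Gamma$. Suppose that any product of $r$ differences $d_{e_i}$ annihilates $\cP$, where $r\le4$, and that the elements of $\cP$ are determined by their values on each set $U\cap(U+e_i)$. Define
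\[
[f]_\cP=\sup_{l\in\Z^N}\inf_{p\in\cP}\|\tau_lf-p\|_U .
\]
If $\mathsf P$ is a projection onto $\cP$ that is bounded for $\|\cdot\|_U$, then
\begin{equation}\label{taylor}
\|\tau_l(f-\mathsf Pf)\|_U\le C\jp{l}^r[f]_\cP,\qquad\text{and hence}\qquad \|f-\mathsf Pf\|_w\le C[f]_\cP .
\end{equation}
To see this, join $0$ to $l$ by a lattice path. Best approximations on neighboring cubes differ by an element of $\cP$ that has size $C[f]_\cP$ there and grows at most like the power $r-1$ of the distance. Summing these elements gives~\eqref{taylor}.

We abbreviate $[f]_1=[f]_{\cT_0}$. Let $\mathsf P_0f=\sigma(f)\cdot\nu$ be the projection onto $\cT_0$ in $L^2(\Gamma\cap U)$, and let
\[
\cM f=\sum_l\sigma(\tau_lf)\,\eta(\cdot-l):\R^N\to W .
\]
This field is smooth, and $\cM(\sigma\cdot\nu)=\sigma$. Let $\cY^j$ consist of those $f$ for which $\nabla\cM f$ is bounded and $f-\nu\cdot\cM f\in\cX^j$. Its seminorm $[f]_{\cY^j}$ is defined like $[f]_1$, using $C^{j,\beta}$ norms. Thus $[f]_{\cY^3}=[f]_1$.

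A linear operator $\mathcal K$ that commutes with the shifts is \emph{local} if $\|\tau_l\mathcal Kh\|_U\le C_q\jp{l}^{-q}\|h\|$ for all $q$ and all $h$ supported in $U$. By the partition of unity, it then acts on functions of polynomial growth and is bounded for both $\|\cdot\|$ and $\|\cdot\|_w$. By~\eqref{taylor}, $\|\mathcal Kf\|\le C[f]_\cP$ whenever $\mathcal K\cP=0$.

For compactly supported $h$, the function $h_\xi=\sum_le^{-i\xi\cdot l}\tau_lh$ is a $\xi$-wave, and Fourier inversion gives
\begin{equation}\label{bloch}
\sum_{l'\in\Lambda}\tau_{l+l'}\mathcal Kh=\fint_{\Lambda^*}e^{i\xi\cdot l}\,\mathcal Kh_\xi\,d\xi .
\end{equation}
Conversely, suppose that a periodic linear problem is boundedly invertible on $\xi$-waves for every $\xi$, and depends smoothly on $\xi$ after conjugation by $e^{i\xi\cdot x}$. Then~\eqref{bloch} with $\Lambda=\{0\}$ defines its inverse in the whole space. Integration by parts in $\xi$ shows that this inverse is local.

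\begin{definition}
A map $\cG$ from a ball $\{[f]_1<\rho\}$ of $\cY^3$ to a space of bounded functions is \emph{tame} if it commutes with the shifts, satisfies $\cG(f+p)=\cG(f)$ for $p\in\cT_0$, extends to a bounded holomorphic map on the complex ball, and satisfies there $\|\cG(f)-\cG(f')\|_w\le C\|f-f'\|_w$.
\end{definition}

We use the same word for maps with further bounded arguments, and we shrink $\rho$ freely. Tameness is preserved by products, compositions, pointwise analytic functions and local operators. Let $\cG_{\ge j}$ denote $\cG$ minus its Taylor terms of degree less than $j$. The Schwarz lemma, applied to $\zeta\mapsto\cG(\zeta f)-\cG(\zeta f')$, yields
\begin{equation}\label{schwarz}
\|\cG_{\ge j}(f)-\cG_{\ge j}(f')\|_w\le C([f]_1+[f']_1)^{j-1}\|f-f'\|_w .
\end{equation}
In particular, suppose that $\cG(f,y)$ is tame, $\cG(0,0)=0$ and $D_y\cG(0,0)=0$. Then $y\mapsto\cG(f,y)$ is a contraction in both norms near the origin, and its fixed point is a tame function of $f$.

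\section{The Flow near a Periodic Set}\label{sec:flow}

\subsection{A chart adapted to translations}
Let $\pi$ be the nearest-point projection onto $\Gamma$, and let $\chi$ be a periodic cutoff in a tubular neighborhood, equal to $1$ near $\Gamma$. Define
\[
X_f=\cM f+\chi\,\big((f-\nu\cdot\cM f)\,\nu\big)\circ\pi,\qquad \Phi_f=\id+X_f,\qquad E^f=\Phi_f(E).
\]
The map $f\mapsto X_f$ is linear, and $\|\nabla X_f\|_{C^{j-1,\beta}}\le C[f]_{\cY^j}$. On $\Gamma$ we have $X_f=f\nu+(\cM f)^{\tan}$. The point of this chart is the identity $E^{f+\sigma\cdot\nu}=E^f+\sigma$ for $\sigma\in W$.

\begin{lemma}\label{lem:chart}
Let $X,\eps,K$ be as in Theorem~\ref{thm:main}, with $\eps$ small. Then $(\id+X)(E)=E^f$ for some $f$ with $[f]_{\cY^1}\le C\eps$ and $\|f\|_{\cX^1}\le CK$. The function $f$ inherits the periods of $X$ in $\Z^N$ and any further uniform regularity of the set.
\end{lemma}

\begin{proof}
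Adding to the identity the $W^\perp$-component of $X$ gives a diffeomorphism that preserves $E$. After composing with its inverse, we may assume that $X$ takes values in $W$.

For $x\in\Gamma$, the deformed boundary near $x+X(x)$ consists of the points $x+y+h_x(y)\nu(x)$ with $y\in T_x\Gamma$. Here $|\nabla h_x(y)|\le C(\eps+|y-X(x)^{\tan}|)$. We must solve
\[
f(x)=h_x\big((\cM f)(x)^{\tan}\big).
\]
If $\|f-X\cdot\nu\|_\infty\le\eps$, then $|\cM f-X|\le C\eps$. So the right-hand side is a contraction of this set into itself, with constant $C\eps$.

On any given cube, subtract a constant vector from $X$. Then $X$ is $O(\eps)$ in $C^{1,\alpha}$, and $\cM f$ is $O(\eps)$ in every $C^k$. The implicit function theorem gives the bounds and the regularity. Finally, $(\id+X)^{-1}\circ\Phi_f$ maps $\Gamma$ into itself and is $C^1$-close to the identity, so it is onto.
\end{proof}

Pulled back by $\Phi_f$, the elliptic problem in~\eqref{flow} reads
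\begin{equation}\label{dirichlet}
\dive(\mathbf a_f\nabla\tilde z)=4\gamma(u_E-m)\det\nabla\Phi_f\ \text{ off }\Gamma,\qquad \tilde z=H_f\ \text{ on }\Gamma .
\end{equation}
Here $\mathbf a_f=\det\nabla\Phi_f\,(\nabla\Phi_f^T\nabla\Phi_f)^{-1}$, and $H_f$ is the pulled-back mean curvature.

A harmonic $\xi$-wave that vanishes on $\Gamma$ is zero, by integration by parts. Schauder theory on the compact quotient and~\eqref{bloch} therefore show that the problem $\Delta\tilde z=g_1+\dive g_2$, $\tilde z|_\Gamma=g_3$ has a local solution operator from $\cX^0\times\cX^0\times\cX^1$ to $\cX^1$ in each phase. The closures $\cX^j$ are preserved because the same estimates hold with a larger H\"older exponent.

Treating $\mathbf a_f-\id$ as a perturbation, we find that $\tilde z$ is a tame function of $f$. So are the pulled-back velocity $V_f\in\cX^0$ and normal $\nu_f$. The flow is equivalent to $\nu_f\cdot X_{\partial_tf}=V_f$, that is, to $\partial_tf=V_f-(\nu_f-\nu)\cdot X_{\partial_tf}$. Solving for $\partial_tf$, we arrive at
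\begin{equation}\label{ode}
\partial_tf=\cF(f),\qquad \cF\text{ tame with values in }\cX^0,\qquad \cF(0)=0,\qquad D\cF(0)=\cL .
\end{equation}

\subsection{Short-time estimates}
This subsection uses no stability assumption.

\begin{proposition}\label{prop:short}
Let $j\in\{1,3\}$ and let $[f]_{\cY^j}$ be small. Then~\eqref{flow} has a unique solution $E^{S_tf}$, $0\le t\le2$, starting from $E^f$. It is smooth for $t>0$, and
\[
\|S_tf-f\|_{\cX^j}\le C[f]_{\cY^j},\qquad \|S_{1/2}f-\nu\cdot\cM f\|\le C[f]_{\cY^j}.
\]
For $j=3$, the map $f\mapsto S_\cdot f-f$ is tame with values in $C([0,2];\cX^3)\cap C^1([0,2];\cX^0)$, and $DS_t(0)=e^{t\cL}$ is local. Moreover, if $[f]_1$, $[f']_1$ and $\|f-f'\|_w$ are small and $|x-\Phi_f(0)|\le N$, then
\begin{equation}\label{smoothing}
\dist_{C^k(x+U)}(E^{S_tf},E^{S_tf'})\le C_k\|f-f'\|_w\qquad\text{for }\tfrac12\le t\le2 .
\end{equation}
\end{proposition}

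\begin{proof}
\textbf{Step 1: Existence.} Let $\mathbb F^3=C([0,2];\cX^0)$. Let $\mathbb F^1$ be the space of $h\in C((0,2];\cX^0)$ with $t^{2/3}h(t)\to0$ as $t\to0$, normed by $\sup t^{2/3}\|h(t)\|_{\cX^0}$. Let $\mathbb E^j$ be the space of $y\in C([0,2];\cX^j)$ whose time derivative and spatial derivatives of order at most three belong to $\mathbb F^j$.

On the compact hypersurface $\Gamma_\#$, the operator $\mathcal D\Delta_\Gamma$ has principal symbol $-2|\zeta|^3$. It generates an analytic semigroup on every little H\"older space $h^{\beta}$, with domain $h^{3+\beta}$~\cite{ES}. The operators $e^{-i\xi\cdot x}\cL e^{i\xi\cdot x}$ are lower-order perturbations of it, analytic in $\xi$. By continuous maximal regularity~\cite{DPG,Ang}, the map
\[
y\mapsto(\partial_ty-\cL y,\ y(0)),\qquad \mathbb E^j\to\mathbb F^j\times\cX^j,
\]
is an isomorphism on $\xi$-waves. By~\eqref{bloch}, it has a local inverse on $\Gamma$.

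Put $\bar f=\nu\cdot\cM f$, and look for $S_tf=\bar f+y(t)$ with
\[
\partial_ty-\cL y=\cL\bar f+\cF_{\ge2}(\bar f+y),\qquad y(0)=f-\bar f .
\]
For $j=3$ this is a tame fixed point problem.

For $j=1$, observe that~\eqref{dirichlet} only requires $\nabla X_f$ to be small in $\cX^0$, and that its solution is affine in $H_f$. Furthermore, $H_f$ and $\nabla H_f$ are combinations of $1$, $\nabla^2X_f$, $\nabla^2X_f\otimes\nabla^2X_f$ and $\nabla^3X_f$, with coefficients analytic in $\nabla X_f$. By interpolation, $t^{1/3}\|y\|_{\cX^2}\le C\|y\|_{\mathbb E^1}$. Hence $\cF$ is analytic from a small ball of $\bar f+\mathbb E^1$ into $\mathbb F^1$, and the contraction argument applies again.

By Lemma~\ref{lem:chart}, any other solution solves~\eqref{ode} for a short time. Restarted at a time $t_0>0$, it belongs to these spaces and so coincides with the fixed point. Letting $t_0\to0$ gives uniqueness.

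\textbf{Step 2: Smoothing.} We use a version of Angenent's parameter trick~\cite{Ang}. For $b\in\R^N$, let $Y_b$ be a smooth periodic field, linear in $b$ and equal to $b^{\tan}$ on $\Gamma$. Repeat Step~1 with $\Phi_f+tY_b$ in place of $\Phi_f$. We obtain a solution $f^b(t)$ that is holomorphic in $b$ near $0$ and, for $j=3$, tame in the initial datum uniformly in $b$. For real $b$, it describes the same sets, by uniqueness.

Thus, for $x\in\Gamma$, the analytic map
\[
T_x\Gamma\ni b\longmapsto x+X_{f^b(t)}(x)+tb
\]
takes values in $\partial E^{S_tf}$. Since $\nu\cdot Y_b=0$, its differential is $t\,\id+O\big([f]_{\cY^j}+|b|\big)$ times a factor that is at most $Ct^{j/3}$ in the error term. For $t\ge\frac12$ it therefore parametrizes a piece of the boundary of fixed size. For any other $t_0>0$ we use the field $(t/t_0)Y_b$ and $|b|$ small depending on $t_0$. The differential at time $t_0$ and $b=0$ is then $\id+o(1)$, because $\partial_bf^b$ solves the linearized equation with a forcing term $(\nu_f-\nu)\cdot Y_b/t_0$, whose contribution up to time $t_0$ is $O([f]_{\cY^j})$ in the supremum norm. So the boundary is smooth for all $t>0$.

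For $j=3$ and $x$ in a bounded set, the parametrizations belonging to $f$ and $f'$ differ by at most $C\|f-f'\|_w$ on a fixed complex ball. Cauchy's estimates now give~\eqref{smoothing}.
\end{proof}

From now on $S=S_1$ and $T=e^{\cL}$.

\subsection{Nearby equilibria}

\begin{lemma}\label{lem:equi}
Let $E$ be strictly stable. For every small linear map $A:\R^N\to W$ there is a periodic function $g_A$, analytic in $A$ and with $g_0=0$, such that $f_A=(Ax)\cdot\nu+g_A$ solves $\cF(f_A)=0$. The set $E^{f_A}$ is periodic with respect to $(\id+A)\Z^N$.
\end{lemma}

\begin{proof}
For periodic $g$, the function $f=(Ax)\cdot\nu+g$ satisfies $d_lf=(Al)\cdot\nu\in\cT_0$. Hence $\cF(f)$ is periodic, and $E^f$ has the stated periods. By Lemma~\ref{lem:spec} and the implicit function theorem, we can solve $\cF(f)=\sigma\cdot\nu$ for $\sigma\in W$ and for $g$ in a complement of $\cT_0$.

Then $E^f+t\sigma$ solves~\eqref{flow} on the torus $\R^N/(\id+A)\Z^N$. Its volume is constant, while the time derivative of the volume equals $-4\gamma\int(u_{E^f}-m)$. So $\fint u_{E^f}=m$, and the sets solve~\eqref{MS}. Their energy is constant too. The dissipation identity gives $V=0$, whence $\cF(f)=0$.
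\end{proof}

Write $f_A=p_A+\phi(A)$, where $p_A$ is linear in $A$ and $\phi(A)=O(|A|^2)$ is periodic. Set
\[
\cT_1=\{p_A:A\in\mathrm{Hom}(\R^N,W)\}+\cT_0,\qquad [f]_2=[f]_{\cT_1}.
\]
Then $\cL\cT_1=0$ and $d_l\cT_1\subset\cT_0$. Let $\mathsf P_1$ be the projection onto $\cT_1$ in $L^2(\Gamma\cap U)$, and define $A(f)$ by $\mathsf P_1f\in p_{A(f)}+\cT_0$.

\section{Dynamical Stability}\label{sec:stab}

\subsection{Linear estimates}
We measure H\"older continuity on large scales by
\[
|h|_*=\sup_{l\ne0}|l|^{-1/2}\|d_lh\|,\qquad [f]_*=\sup_{l\neq0}|l|^{-1/2}[d_lf]_2,
\]
and we set $\mathcal E_n(f)=[f]_1+\jp n^{1/2}[f]_2+\jp n^{3/4}[f]_*$.

\begin{lemma}\label{lem:linear}
Let $E$ be $\Lambda$-stable. For $\Lambda$-periodic $f\in\cY^3$ and $h\in\cX^3$, and all $n\ge0$,
\begin{gather}
\mathcal E_n(T^nf)\le C[f]_1,\qquad \|T^nh\|+\jp n^{1/2}\mathcal E_n(T^nh)\le C\|h\|,\label{lin1}\\
[T^nh]_2\le C\jp n^{-3/4}|h|_*+Ce^{-cn}\|h\|,\label{lin2}\\
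[d_lT^nh]_2\le C\min\{\jp n^{-3/4},\,|l|\jp n^{-5/4}\}\,|h|_*.\label{lin3}
\end{gather}
\end{lemma}

\begin{proof}
For small $\xi$, let $\Pi_\xi$ be the spectral projection of $\cL$ on $\xi$-waves that belongs to the eigenvalues near $0$. For $\sigma\in W$, put $A=\sigma\otimes\xi$ and
\[
J_\xi\sigma=e^{i\xi\cdot x}\big(\sigma\cdot\nu+i(p_A-(Ax)\cdot\nu)\big).
\]
This is a $\xi$-wave. On bounded sets it equals $\sigma\cdot\nu+ip_A+O(|\xi|^2)$, with a remainder of quadratic growth in $x$. Since $\cL$ is local and annihilates $\cT_1$, we get $\cL J_\xi=O(|\xi|^2)$. As $\cL$ is uniformly invertible on the kernel of $\Pi_\xi$, it follows that
\[
I_\xi:=\Pi_\xi J_\xi=J_\xi+O(|\xi|^2),\qquad \cL I_\xi=I_\xi M(\xi),\qquad M(\xi)=O(|\xi|^2),
\]
for an analytic matrix $M(\xi)$.

By Lemma~\ref{lem:spec}, for $\xi\in\Lambda^*$ the eigenvalues of $M(\xi)$ are at most $-c|\xi|^2$. Since $M(\xi)/|\xi|^2$ is bounded, this gives $|e^{nM(\xi)}|\le Ce^{-cn|\xi|^2}$. With a cutoff $\chi_0$ near $\xi=0$, we thus have on $\Lambda^*$
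\[
T^n=\chi_0(\xi)I_\xi e^{nM(\xi)}I_\xi^{-1}\Pi_\xi+O(e^{-cn}).
\]
The bound on the remainder also holds for all its derivatives along $\Lambda^*$.

Let $\mathsf D_0,\dots,\mathsf D_3$ be the operators $1$, $1-\mathsf P_0$, $1-\mathsf P_1$ and $(1-\mathsf P_1)d_{e_i}$, followed by restriction to $U$. Then $\mathsf D_rI_\xi=O(|\xi|^r)$.

The group $\Lambda^*$ is a finite union of parallel tori of dimension $N'=N-\operatorname{rank}\Lambda$, tangent to the orthogonal complement of $\Lambda$. In the variable $\zeta=\jp n^{1/2}\xi$, the functions $\jp n^{r/2}\chi_0\mathsf D_rI_\xi e^{nM(\xi)}$ are bounded in the Schwartz class of this complement. Integrating by parts in~\eqref{bloch}, we obtain for $h$ supported in $U$
\[
\Big\|\sum_{l'\in\Lambda}\mathsf D_r\tau_{l+l'}T^nh\Big\|_U\le C_q\jp n^{-(N'+r)/2}\Big(1+\frac{\dist(l,\Lambda)}{\jp n^{1/2}}\Big)^{-q}\|h\| .
\]
There are $O(R^{N'})$ classes in $\Z^N/\Lambda$ with $\dist(l,\Lambda)\le R$. Suppose that $h=\sum_l\tau_{-l}h^l$, where $h^l$ is supported in $U$, depends only on the class of $l$, and satisfies $\|h^l\|\le\jp{\dist(l,\Lambda)}^\vartheta$ with $0\le\vartheta\le1$. Summation then gives
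\begin{equation}\label{kernel}
\|\mathsf D_rT^nh\|_U\le C\jp n^{(\vartheta-r)/2}.
\end{equation}

We apply~\eqref{kernel} to all shifts of the given function, and use
\[
[d_lg]_2\le C\min\{[g]_2,\ |l|\max_i[d_{e_i}g]_2\}.
\]
The choice $h^l=\eta\tau_lh$, $\vartheta=0$, gives the second estimate in~\eqref{lin1}. The choice $h^l=\eta\tau_l(f-\mathsf P_0f)$, $\vartheta=1$, gives the first, by~\eqref{taylor}. Finally, take $h^l=\eta\,d_lh$ and $\vartheta=\frac12$. The resulting sum differs from $h$ by a periodic function $h^\#$ with $\|h^\#\|\le C\|h\|$. Since $[T^nh^\#]_1\le Ce^{-cn}\|h\|$ and $d_lT^nh^\#=0$, we obtain~\eqref{lin2} and~\eqref{lin3}.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: Flattening the equilibria.} Define
\[
\Theta(f)=f+\sum_l\eta(\cdot-l)\,\phi(A(\tau_lf)).
\]
The map $\Theta-\id$ is tame and has no constant or linear term. Hence the same holds for $\Theta^{-1}-\id$. Moreover, $\Theta(p_A+\sigma\cdot\nu)=f_A+\sigma\cdot\nu$ is stationary. Therefore
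\[
\cN=\Theta^{-1}\circ S\circ\Theta-T
\]
is tame, has no linear term, and vanishes on $\cT_1$ near the origin. We claim that
\begin{equation}\label{Ndiff}
\|\cN(f)-\cN(f')\|\le C([f]_1+[f']_1)[f-f']_2+C[f']_2[f-f']_1 .
\end{equation}

By shift invariance it is enough to bound the weighted norm. Write $f=p+r$ and $f'=p'+r'$, with $p=\mathsf P_1f$ and $p'=\mathsf P_1f'$. By~\eqref{schwarz} and~\eqref{taylor}, $\|\cN(p+r)-\cN(p+r')\|_w$ is bounded by the first term in~\eqref{Ndiff}. Next, the map $q\mapsto\cN(q+r')=\cN(q+r')-\cN(q)$ is holomorphic on a fixed ball of $\cT_1/\cT_0$. Its weighted norm there is at most $C\|r'\|_w\le C[f']_2$. Cauchy's estimate bounds $\|\cN(p+r')-\cN(p'+r')\|_w$ by the second term, and the claim follows.

We now take $f'=0$ and $f'=\tau_lf$. Since $[d_lf]_1\le C\min\{[f]_1,|l|[f]_2\}$, we obtain
\begin{equation}\label{Nest}
\|\cN(f)\|\le C[f]_1[f]_2,\qquad |\cN(f)|_*\le C[f]_1[f]_*+C[f]_1^{1/2}[f]_2^{3/2}.
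\end{equation}

\textbf{Step 2: Global existence.} By Lemma~\ref{lem:chart} and Proposition~\ref{prop:short}, the solution at time $\frac12$ is $E^{\Theta(f_0)}$. Here $f_0$ is $\Lambda$-periodic, $[f_0]_1\le C\eps$ and $\|f_0\|\le CK$. As long as the iterates stay small, the solution at time $n+\frac12$ is $E^{\Theta(f_n)}$, with
\begin{equation}\label{duhamel}
f_n=T^nf_0+\sum_{j<n}T^{n-1-j}h_j,\qquad h_j=\cN(f_j).
\end{equation}
Let $\omega_n=\min\{\eps,K\jp n^{-1/2}\}$. We prove by induction that
\begin{equation}\label{decay}
\mathcal E_n(f_n)\le C'\omega_n .
\end{equation}
In the estimates below, $C$ does not depend on $C'$.

By~\eqref{lin1}, the first term in~\eqref{duhamel} contributes at most $C\omega_n$. By~\eqref{Nest} and the induction hypothesis,
\[
\|h_j\|\le CC'^2\omega_j^2\jp j^{-1/2},\qquad |h_j|_*\le CC'^2\omega_j^2\jp j^{-3/4}.
\]
Splitting the sum at $j=(K/\eps)^2$, we see that
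\[
\sum_{j<n}\omega_j^2\jp j^{-1/2}\le C\eps\,\omega_n\jp n^{1/2}.
\]
Thus, by~\eqref{lin1}, the terms with $j<n/2$ contribute at most $CC'^2\eps\omega_n$.

For $j\ge n/2$ we have $\omega_j\le C\omega_n$. Let $g$ be the sum of these terms. Then \eqref{lin1}, \eqref{lin2} and~\eqref{lin3} give, in this order,
\begin{align*}
[g]_1&\le CC'^2\omega_n^2\jp n^{-1/2}\sum_{i\le n}\jp i^{-1/2}\le CC'^2\omega_n^2,\\
[g]_2&\le CC'^2\omega_n^2\Big(\jp n^{-3/4}\sum_{i\le n}\jp i^{-3/4}+\jp n^{-1/2}\Big)\le CC'^2\omega_n^2\jp n^{-1/2},\\
[d_lg]_2&\le CC'^2\omega_n^2\jp n^{-3/4}\sum_{i\ge0}\min\{\jp i^{-3/4},|l|\jp i^{-5/4}\}\le CC'^2\omega_n^2\jp n^{-3/4}|l|^{1/2}.
\end{align*}
Altogether, $\mathcal E_n(f_n)\le(C+CC'^2\eps)\omega_n$. Choosing $C'=2C$ and then $\delta$ small proves~\eqref{decay}.

The solution is therefore global. Also $\sum_j\|h_j\|\le C\eps K$, so $\|f_n\|\le CK$. Together with Proposition~\ref{prop:short}, this gives the bounds on $X_t$.

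\textbf{Step 3: Convergence.} Let $t\in[n+1,n+2]$. Choose $l$ such that $\Phi_{\Theta(f_n)}(l)$ is within distance $N$ of the center of $U'$. After a shift we may assume $l=0$. By~\eqref{taylor} and~\eqref{decay},
\[
\|\Theta(f_n)-\Theta(\mathsf P_1f_n)\|_w\le C\omega_n\jp n^{-1/2},\qquad \|\Theta(f_n)-\mathsf P_0f_n\|_w\le C\omega_n .
\]
Both $\Theta(\mathsf P_1f_n)$ and $\mathsf P_0f_n$ are stationary, so~\eqref{smoothing} yields (i) and (ii).

If the data are $L\Z^N$-periodic, then $\|f_n-\mathsf P_0f_n\|\le CL[f_n]_1$ by~\eqref{taylor}. Step~2, restarted from $f_n-\mathsf P_0f_n$, gives
\[
[f_{n+i}]_1\le CL\jp i^{-1/2}[f_n]_1,\qquad \|f_{n+i}-f_n\|\le CL[f_n]_1 .
\]
So $[f_n]_1$ is halved every $CL^2$ steps. Moreover, $[f_n]_1\le CK/L$ for $n\ge L^2$ by~\eqref{decay}. Summing a geometric series, we find $\sigma_\infty$ with $\|f_n-\sigma_\infty\cdot\nu\|\le CKe^{-cn/L^2}$. Now (iii) follows from~\eqref{smoothing}.

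\textbf{Step 4: Necessity.} Assume that the conclusions hold. Let $\xi\in\Lambda^*$, and let $\varphi$ be a $\xi$-wave with $\cL\varphi=-\lambda\varphi$ and $\lambda\le1$. If $\xi=0$, we assume that $\varphi$ has zero mean. The eigenvalue $\lambda$ is bounded below uniformly in $\xi$, so elliptic estimates give $\|\varphi\|\le C\|\varphi\|_\infty$.

Let $g$ be the real or the imaginary part of $\varphi$. Apply (ii) with $U'=U$ to the initial set $E^{\theta g}$, and let $\theta\to0$. At a fixed time $n$, the height of the solution over $\Gamma$ is $\theta T^ng+O(\theta^2)$. Since $U$ contains a whole cell, the vector $\sigma$ in (ii) approaches the group of translations that preserve $E$. We may thus take $\sigma\in W$ small, and then $E+\sigma$ has height $\sigma\cdot\nu+O(|\sigma|^2)$. In the limit,
\begin{equation}\label{necessary}
e^{-\lambda n}\inf_{p\in\cT_0\otimes\mathbb C}\|\varphi-p\|_{L^\infty(\Gamma\cap[-1,1]^N)}\le Cn^{-1/2}\|\varphi\|_\infty\qquad\text{for all }n\ge1.
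\end{equation}
For $\xi=0$ and $\lambda\le0$, this forces $\varphi\in\cT_0\otimes\mathbb C$. For $\xi\ne0$, the infimum is at least $c|\xi|\|\varphi\|_\infty$, because $d_{e_i}(\varphi-p)=(e^{i\xi_i}-1)\varphi$. Taking $n$ to be a large multiple of $|\xi|^{-2}$ gives $\lambda\ge c|\xi|^2$. By Lemma~\ref{lem:spec}, $E$ is $\Lambda$-stable.
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $\Lambda=\{0\}$. Since $M(\xi)=O(|\xi|^2)$, there are eigenvalues with $\lambda\le C|\xi|^2$ for all small $\xi$. Taking $n\approx|\xi|^{-2}$ in~\eqref{necessary} shows that $t^{-1/2}$ cannot be replaced by $o(t^{-1/2})$ in (ii). The same linearization with $\xi=2\pi e_1/L$ shows that the exponential rate in (iii) is at most $CL^{-2}$.
\end{remark}

\section{Lamellae}\label{sec:lam}

Let $E$ be as in~\eqref{lamella}, and write $x=(x_1,x')$. Here $W=\R e_1$, $\nu_1=\pm1$ and $\partial_\nu v_E=-s$. The set $E^f$ is bounded by the graphs obtained by moving each interface by $f\nu_1$ in the direction $e_1$. Affine images of $E$ are stationary. So we may take $\cT_1=\{p\,\nu_1:p\text{ affine}\}$ and $\Theta=\id$, and then $\cN=S-T$.

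\subsection{The stability threshold}

\begin{proof}[Proof of Theorem~\ref{thm:lam} (a) and (c)]
The form $Q_\xi$ splits into Fourier modes in $x'$, with frequencies $\zeta'\in\xi'+2\pi\Z^{N-1}$. Put $q=|\zeta'|\ge|\xi'|$ and $a'=1-a$. The Green function of $q^2-\partial_1^2$ on $\xi_1$-waves is
\[
G(x_1)=\frac{\sinh q(1-x_1)+e^{i\xi_1}\sinh qx_1}{2q(\cosh q-\cos\xi_1)},\qquad 0\le x_1\le1 .
\]
On each mode, $Q_\xi$ is therefore a $2\times2$ Hermitian form with least eigenvalue $\mu=q^2-4\gamma s+8\gamma\kappa$, where
\[
\kappa(q,\xi_1)=G(0)-|G(a)|=\frac{\sinh qa\,\sinh qa'}{q\big(\sinh q+|\sinh qa'+e^{i\xi_1}\sinh qa|\big)} .
\]
We used that $\sinh^2q-\sinh^2qa-\sinh^2qa'=2\sinh qa\sinh qa'\cosh q$. For $q=0$ and $\xi_1\ne0$, the formula is understood as a limit.

We read off that $\kappa(q,\xi_1)\ge\kappa(q,0)$, and that $\kappa(q,\xi_1)\ge\kappa(q,0)+c\xi_1^2$ for $q\le1$. Moreover, since $x\coth x\le1+x^2/3$,
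\[
\kappa(q,0)=\frac1{q\big(\coth(qa/2)+\coth(qa'/2)\big)}\ge\frac{s/2}{1+sq^2/12},
\]
with equality up to $O(q^4)$. Hence
\begin{equation}\label{mu}
\mu(q,0)\ge q^2\Big(1-\frac{\gamma/\gamma_*}{1+sq^2/12}\Big),\qquad \mu(q,0)=\Big(1-\frac\gamma{\gamma_*}\Big)q^2+O(q^4).
\end{equation}
For $\xi=0$ and $q=0$, the only mode with zero mean is $\nu_1$. So $E$ is strictly stable in $\T^N$ for $\gamma\le\gamma_*$, and (a) follows from~\eqref{mu}. We also record that
\begin{equation}\label{smectic}
Q_\xi(\varphi)\ge c(\xi_1^2+|\xi'|^4)\|\varphi\|_{L^2}^2\qquad\text{if }\gamma=\gamma_*,\ \xi\neq0.
\end{equation}

If $\gamma>\gamma_*$, then $\mu(2\pi/L,0)<0$ for large $L$. The map $S$ acts on $L\Z^N$-periodic functions of zero mean, modulo $\cT_0$, and its linearization there has an eigenvalue larger than $1$. A fixed point of a smooth map whose linearization has spectral radius larger than $1$ is unstable~\cite[Theorem~5.1.5]{Hen}. This proves (c).
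\end{proof}

\subsection{The optimal period}
Let $\gamma=\gamma_*$. Give weight $2$ to $x_1$ and $\xi_1$, and weight $1$ to the other coordinates. For $0\le r\le3$, let $\cP_r$ be the space of functions $p\,\nu_1$ with $p$ a polynomial of weight at most $r$. Then $\cP_0=\cT_0$ and $\cP_1\subset\cT_1$. We put $\{f\}_0=\|f\|$ and $\{f\}_r=[f]_{\cP_{r-1}}$ for $1\le r\le4$.

Let $\eta'$ be a tensor product of smooth compactly supported functions of one variable whose integer translates sum to $1$. Let $\phi_l$ be equal to $\eta'(x'-l')$ on the two interfaces $x_1=l_1$ and $x_1=l_1+a$, and zero elsewhere. For a function $h$ on $\Gamma$ and a sequence $c=(c_l)$, set
\[
(\mathsf Rh)_l=\frac12\int_\Gamma h\,\nu_1\phi_l,\qquad \mathsf Ic=\sum_lc_l\phi_l\nu_1 .
\]

\begin{lemma}\label{lem:aniso}
We have $\cL\cP_3=0$. For $0\le r\le4$,
\[
\{T^nh\}_r\le C\jp n^{-r/4}\|h\| .
\]
The right-hand side gains a factor $\jp n^{-1/2}$ if $h$ is replaced by $d_{e_1}h$ on the left. It gains a factor $\jp n^{-1/4}$ if $h$ is replaced by $d_{e_i}h$ with $i\ge2$, or by $(1-\mathsf{IR})h$.
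\end{lemma}

\begin{proof}
Put $J_\xi=e^{i\xi\cdot x}\nu_1$. The function $e^{-i\xi\cdot x}\cL J_\xi$ is analytic in $\xi$ and even in $\xi'$. Its $\xi_1$-derivative vanishes at $0$, because $\cL\cT_1=0$. For $\xi_1=0$ it equals $-(\mu/\kappa)(|\xi'|,0)\,\nu_1$, which is $O(|\xi'|^4)$ by~\eqref{mu}. So its Taylor series contains only monomials of weight at least $4$. Differentiating at $\xi=0$ gives $\cL\cP_3=0$.

As in Lemma~\ref{lem:linear}, $I_\xi-J_\xi$ and the scalar $M(\xi)$ also have weight at least $4$. By~\eqref{smectic} and Lemma~\ref{lem:spec}, $M(\xi)\le-c(\xi_1^2+|\xi'|^4)$. If $\mathsf D$ is the identity minus a projection onto $\cP_{r-1}$, then $\mathsf DI_\xi$ has weight at least $r$.

We now repeat the proof of~\eqref{kernel}, with $\vartheta=0$, in the variables $(\jp n^{1/2}\xi_1,\jp n^{1/4}\xi')$. The operator $d_{e_i}$ contributes the factor $e^{i\xi_i}-1$. On periodic functions $\mathsf{IR}=\Pi_0$, so $\Pi_\xi(1-\mathsf{IR})=O(|\xi|)$ on $\xi$-waves. This gives the three gains.
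\end{proof}

\begin{lemma}\label{lem:parity}
For small $[f]_1$, put $\rho(f)=\{f\}_1\{f\}_3+\{f\}_2^2+\{f\}_1^2\{f\}_2$. Then
\[
\|\cN(f)\|\le C\rho(f),\qquad \sup_{0\le t\le1}\|\partial_tS_tf\|_\infty\le C\big(\{f\}_4+\rho(f)\big).
\]
\end{lemma}

\begin{proof}
The linear part of $\partial_tS_tf$ is local and annihilates $\cP_3$, so it is bounded by $C\{f\}_4$. Let $\cG$ be either $\cN$ or the nonlinear part of $f\mapsto\partial_tS_tf$. This map is tame and vanishes on $\cT_1$. It commutes with all translations in $x'$ and with the reflection $x'\mapsto-x'$. It suffices to prove $\|\cG(f)\|_w\le C\rho(f)$.

After subtracting an element of $\cT_0$, we may write the projection of $f$ onto $\cP_2$ as $p_1+p_2$, with $p_r$ homogeneous of weight $r$. Let $g=f-p_1$. By~\eqref{taylor},
\[
[p_1]_1\le C\{f\}_1,\qquad \|\tau_lg\|_U\le C\jp l^2\{f\}_2,\qquad \|g-p_2\|_w\le C\{f\}_3 .
\]
Since $\cG_{\ge3}(p_1)=0$, estimate~\eqref{schwarz} gives $\|\cG_{\ge3}(f)\|_w\le C\{f\}_1^2\{f\}_2$.

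Let $\mathcal B$ be the symmetric bilinear form of the quadratic part of $\cG$. It vanishes on $\cP_1\times\cP_1$. By~\eqref{schwarz}, $\|\mathcal B(h,h')\|_w\le C[h]_1\|h'\|_w$, so it extends to second arguments of quadratic growth. Hence
\[
\mathcal B(f,f)=2\mathcal B(p_1,p_2)+2\mathcal B(p_1,g-p_2)+\mathcal B(g,g).
\]

The first term vanishes at $x'=0$, because $p_1$ is odd and $p_2$ is even in $x'$. A translation in $x'$ changes $p_1$ by an element of $\cT_0$ and $p_2$ by an element of $\cP_1$. So the first term vanishes identically. The second term is bounded by $C\{f\}_1\{f\}_3$.

For the third term, split $g=\sum_ig_i$ with $g_i$ supported where $\jp x\approx2^i$. Then $[g_i]_1\le C4^i\{f\}_2$ and $\|g_j\|_w\le C8^{-j}\{f\}_2$. Summing over $i\le j$ gives $\|\mathcal B(g,g)\|_w\le C\{f\}_2^2$.
\end{proof}

Along the flow, $\rho$ will be of order $1/n$, which just fails to be summable. The next lemma shows that the part of $\cN$ which drives translations is a divergence, up to a smaller error.

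\begin{lemma}\label{lem:force}
For small $[f]_1$ we have $\mathsf R\,\cN(f)=\sum_{i=1}^Nd_{e_i}\mathsf Z_i+\mathsf e$, where the sequences $\mathsf Z_i$ and $\mathsf e$ satisfy
\begin{gather*}
\|\mathsf Z_1\|_\infty\le C\{f\}_1^2,\qquad \|\mathsf Z_i\|_\infty\le C\{f\}_1\big(\{f\}_2+\{f\}_1^2\big)\quad(i\ge2),\\
\|\mathsf e\|_\infty\le C\{f\}_1\big(\{f\}_4+\rho(f)\big).
\end{gather*}
\end{lemma}

\begin{proof}
Along the solution $S_tf$, consider the field
\[
\mathbf Z=\partial_1z\,\nabla z-\Big(\tfrac12|\nabla z|^2+4\gamma(u_{E_t}-m)z\Big)e_1 .
\]
It is divergence free in each phase. The tangential gradient of $z$ does not jump, and $z=H$ on the interface. Therefore
\[
[\mathbf Z\cdot\nu]=V\,\overline{\partial_1z}+8\gamma H\nu_1,
\]
where the bar denotes the mean of the two traces and $\nu$ is the normal to $\partial E_t$.

On an interface $x_1=y(x',t)$, we have
\[
H\nu_1\,d\mathcal H^{N-1}=-\dive'\frac{\nabla'y}{\sqrt{1+|\nabla'y|^2}}\,dx',\qquad
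V\,\overline{\partial_1z}\,d\mathcal H^{N-1}=\big(4\gamma s+O([f]_1)\big)\partial_ty\,dx' .
\]
The second formula holds because $\partial_\nu z=4\gamma s$ when $f=0$.

Let $y_j^0<y_j^1$ bound the $j$-th layer of $E_t$. We integrate the distribution $\dive\mathbf Z$ in $x_1$, from just below $y_j^0$ to just below $y^0_{j+1}$. This gives
\[
4\gamma s\,\partial_t(y_j^0+y_j^1)=Z_{j+1}-Z_j+\dive'Z_j'+O\big([f]_1\|\partial_tS_tf\|_\infty\big).
\]
Here $Z_j=\mathbf Z\cdot(1,-\nabla'y_j^0)$ is evaluated on the lower side of the graph of $y^0_j$. With $\mathbf Z'$ denoting the last $N-1$ components of $\mathbf Z$,
\[
Z_j'=\int_{y_j^0}^{y_{j+1}^0}\mathbf Z'\,dx_1+8\gamma\sum_{i=0,1}\frac{\nabla'y_j^i}{\sqrt{1+|\nabla'y_j^i|^2}} .
\]
Pulling back by $\Phi_{S_tf}$ shows that $Z$ and $Z'$ are tame functions of $f$.

We integrate over $0\le t\le1$ and test with $\eta'(x'-l')$. Each $\partial_i\eta'$ is the $d_{e_i}$-difference of a compactly supported function. Hence $\mathsf R(Sf-f)$ is a sum of differences of tame sequences, plus an error $\mathsf e$. This error is $O([f]_1^2)$, and it satisfies the stated bound by Lemma~\ref{lem:parity}. Subtracting the Taylor terms of degree at most one gives the decomposition, and also the bound on $\mathsf Z_1$.

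For $i\ge2$, $\mathsf Z_i$ is a local average of $Z'_{\ge2}$. If $p_1\in\cP_1$, then $Z'(p_1)$ does not depend on $x'$. By the reflection $x'\mapsto-x'$, it is odd in $p_1$. So $Z'_{\ge2}(p_1)=O([p_1]_1^3)$. With $p_1$ as in the previous proof, \eqref{schwarz} gives $\|Z'_{\ge2}(f)-Z'_{\ge2}(p_1)\|_w\le C\{f\}_1\{f\}_2$. This proves the remaining bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lam} (b)]
We use~\eqref{duhamel}, with $\|f_0\|\le CK$, and prove by induction that
\[
\{f_n\}_r\le C'K\jp n^{-r/4}\quad(0\le r\le3),\qquad \{f_n\}_4\le C'K\jp n^{-7/8}.
\]
We may assume $C'K\le1$. Lemma~\ref{lem:parity} gives $\|h_j\|\le CC'^2K^2\jp j^{-1}$. By Lemma~\ref{lem:aniso}, the terms with $j\ge n/2$ contribute at most $CC'^2K^2\jp n^{-r/4}$ for $r\le3$. For $r=4$ they contribute at most $CC'^2K^2\jp n^{-1}\log(2+n)$.

For $j<n/2$, we write
\[
h_j=(1-\mathsf{IR})h_j+\sum_id_{e_i}\mathsf I\mathsf Z_i+\mathsf I\mathsf e .
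\]
By Lemmas~\ref{lem:aniso} and~\ref{lem:force}, these terms contribute at most
\[
CC'^2K^2\jp n^{-r/4}\sum_{j<n/2}\Big(\jp n^{-\frac14}\jp j^{-1}+\jp n^{-\frac12}\jp j^{-\frac12}+\jp n^{-\frac14}\jp j^{-\frac34}+\jp j^{-\frac98}\Big),
\]
and the sum is bounded uniformly in $n$. The term $T^nf_0$ contributes $CK\jp n^{-r/4}$. The induction closes for $C'$ large and $\delta$ small.

The case $r=0$ gives the bound on $X_t$. The case $r=1$ and~\eqref{smoothing} give the rate $t^{-1/4}$. For $L\Z^N$-periodic data,
\[
\|f_n-\mathsf P_0f_n\|\le CL\jp n^{-1/4}\|f_0\| .
\]
So the distance from $\cT_0$ is halved every $CL^4$ steps, and we conclude as in Step~3 of the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
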